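# Momentum operators on two intervals: proofs from Plancherel's theorem and a sine identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen, Pedersen and Tian determined the spectrum of every selfadjoint momentum operator on two intervals, and classified the operators whose eigenfunctions are exponentials. We prove both results by elementary Fourier analysis. The eigenfunctions are complete because the average of Bessel's inequality over one boundary phase is Plancherel's identity. The classification follows from $\sin^2x-\sin^2y=\sin(x+y)\sin(x-y)$. We use no extension theory, spectral theorem, compact operators, complex analysis or density theorem.

## 1. The results

Write $e(t)=e^{2\pi it}$ and $e_\lambda(x)=e(\lambda x)$. The sign $\equiv$ denotes congruence modulo $1$. Fix $1<\alpha<\beta$ and put
$$I_1=[0,1],\quad I_2=[\alpha,\beta],\quad \Omega=I_1\cup I_2,\quad \ell=\beta-\alpha,\quad L=1+\ell .$$
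Every unitary $2\times2$ matrix has the form
$$B=\begin{pmatrix}p&q\\ r&s\end{pmatrix}
=\begin{pmatrix}w\,e(\phi)&-\sqrt{1-w^2}\,e(\theta-\psi)\\ \sqrt{1-w^2}\,e(\psi)&w\,e(\theta-\phi)\end{pmatrix},$$
with $0\le w\le1$ and $\phi,\psi,\theta\in\mathbb R$. Note that $\det B=e(\theta)$ and $s=e(\theta)\bar p$.

Let $P_B$ be the operator $\frac1{2\pi i}\frac d{dx}$ in $L^2(\Omega)$. Its domain consists of the functions $f$ that are absolutely continuous on each interval, have $f'\in L^2(\Omega)$, and satisfy
$$pf(1)+qf(\beta)=f(0),\qquad rf(1)+sf(\beta)=f(\alpha).\tag{1}$$

The main theorem of [JPT] is its Theorem 2.4. We state it together with the refinements in Theorems 3.3, 3.9 and 3.14 there. Numbering refers to the arXiv version.

**Theorem 1.** *The operator $P_B$ is selfadjoint and has an orthogonal basis of eigenfunctions. Its spectrum is the set of real solutions of*
$$\big(e(\phi+\lambda)-w\big)\,e(\theta-\phi+\ell\lambda)=w\,e(\phi+\lambda)-1.\tag{2}$$
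*This set has no finite accumulation point. If $w<1$, all eigenvalues are simple. If $w=1$, the spectrum is the union of $-\phi+\mathbb Z$ and $(\phi-\theta+\mathbb Z)/\ell$. The common points of these two sets are double eigenvalues, and the others are simple.*

The second main result of [JPT] concerns Fourier bases. A set $\Lambda\subset\mathbb R$ is a *spectrum for $\Omega$* if $(e_\lambda)_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\Omega)$. The operator $P_B$ is *spectral* if each of its eigenfunctions is a constant multiple of some $e_\lambda$. Theorem 2 below is originally due to Łaba [Ł]. Theorem 3 is [JPT, Theorems 5.3 and 5.8], with one condition corrected as explained in Section 5.

**Theorem 2.** *A set $\Lambda$ is a spectrum for $\Omega$ if and only if, for some $c\in\mathbb R$, one of the following holds:*

- *(i) $\beta\in L\mathbb Z$ and $\Lambda=c+L^{-1}\mathbb Z$;*
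- *(ii) $\ell=1$, $\alpha\in\mathbb Z$ and $\Lambda=\{c-\tau,c+\tau\}+\mathbb Z$, where $\tau=\frac{2k+1}{4\alpha}\in(0,\frac14)$ and $k\in\mathbb Z$.*

*In both cases $\Omega$ tiles $\mathbb R$ by translations.*

**Theorem 3.** *The operator $P_B$ is spectral if and only if one of the following holds:*

- *(i) $w=0$, $\beta\in L\mathbb Z$ and $\psi\equiv(\alpha-1)(\frac12-\theta)/L$;*
- *(ii) $\ell=1$, $\alpha\in\mathbb Z$, and for some $\tau=\frac{2k+1}{4\alpha}\in(0,\frac14)$ with $k\in\mathbb Z$,*
$$w=\cos2\pi\tau,\qquad \theta\equiv2\phi,\qquad \psi+(\alpha-1)\phi\equiv k/2 .$$

*The spectrum of $P_B$ is $(\frac12-\theta+\mathbb Z)/L$ in case (i), and $\{-\phi\pm\tau\}+\mathbb Z$ in case (ii).*

## 2. Earlier proofs and what is new

**Theorem 1.** Equation (2) is linear algebra. The substance of the theorem is that the eigenfunctions are complete and that there is no other spectrum. In [JPT], selfadjointness comes from boundary triples, and the proof of Lemma 3.2 asserts that the spectrum consists of eigenvalues.

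Dutkay and Jorgensen [DJ, Theorems 3.2 and 4.2] give a full proof for any finite number of intervals. They compute the adjoint, solve the resolvent equation and apply the spectral theorem. The shortest standard argument instead quotes three results: the selfadjointness of $P_B$, the compactness of the embedding $H^1\subset L^2$, and the spectral theorem for compact operators. That argument is brief because the quoted results do the work.

Our proof replaces this theory by a geometric series and Plancherel's theorem, and obtains selfadjointness as a conclusion. It is organised around one explicit function $h$, which gives the eigenvalues, the norms of the eigenfunctions and their completeness. The separate case $w=0$ and the Möbius and path-lifting analysis of [JPT] are not needed. Unlike the standard arguments, the proof as written is specific to two intervals.

**Theorems 2 and 3.** The earlier proofs use the following tools.

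- Łaba [Ł] splits the zeros of $\widehat{\chi}_\Omega$ into three families, analyses them in five lemmas, and finishes with a Parseval counting argument.
- Bose and Madan [BM, §§2–3] give a shorter proof that spectral implies tiling. It uses an embedding of $\Lambda$ in $\mathbb C^4$, a periodicity lemma, Poisson summation, Landau's density theorem and a case analysis of intersecting circles.
- The proof in [JPT] uses the classification of selfadjoint extensions and Landau's theorem.
- Shi [S] treats two intervals as a warm-up in his proof of Fuglede's conjecture for three. The method of that paper rests on the boundary matrix and on counting zeros of exponential polynomials.

Our proof of Theorem 2 uses no operator, counting or density argument. It needs only Fourier series on an interval. Theorem 3 then reduces to reading off a matrix.

**Credit.** What is new here is the proofs, together with the correction in Theorem 3. Several ingredients are known.

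- The function $h$ and its relation to the Poisson kernel appear in [JPT], where $h$ is defined by path lifting.
- Averaging over a boundary phase is the idea behind spectral averaging and Aleksandrov's disintegration of Clark measures; see [C] and [GR, §8]. Here it is just a change of variable, and we use it to prove completeness.
- The inclusion (8) below can be read off from [Ł, Lemma 3.1]. Our point is that this coarse information already suffices. The basis (10) occurs in [Ł, Proposition 2.2].
- The observation about a difference set contained in two subgroups is folklore. It has been applied to spectra, for example, in [GL].

No result from these sources is used in the proofs.

## 3. Proof of Theorem 1

For $f,g$ in the domain of $P_B$, integration by parts gives
$$2\pi i\big(\langle P_Bf,g\rangle-\langle f,P_Bg\rangle\big)=(f\bar g)(1)+(f\bar g)(\beta)-(f\bar g)(0)-(f\bar g)(\alpha).$$
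This vanishes because $B$ is unitary. So $P_B$ is symmetric, and eigenfunctions with different eigenvalues are orthogonal.

If $w=1$, the conditions (1) decouple. The functions $\chi_{I_1}e_\lambda$ with $e(\phi+\lambda)=1$, and $\chi_{I_2}e_\lambda$ with $e(\theta-\phi+\ell\lambda)=1$, are eigenfunctions. They form Fourier bases of the two intervals. Equation (2) says exactly that one of these two equalities holds.

In Steps 1–3 we find an orthogonal basis of eigenfunctions when $w<1$.

**Step 1: the phase function.** For real $\lambda$, the solutions of $u'=2\pi i\lambda u$ that satisfy the *first* condition in (1) are the multiples of
$$u_\lambda(x)=\begin{cases}\dfrac{q}{1-p\,e(\lambda)}\,e(\lambda x),&x\in I_1,\\[2mm] e(\lambda(x-\beta)),&x\in I_2.\end{cases}$$
Since $ps-qr=e(\theta)$ and $s=e(\theta)\bar p$, we have
$$\frac{r\,u_\lambda(1)+s\,u_\lambda(\beta)}{u_\lambda(\alpha)}
=e(\theta+\ell\lambda)\,\frac{\bar p-e(\lambda)}{1-p\,e(\lambda)}=e(h(\lambda)),\tag{3}$$
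where
$$h(\lambda)=\theta+\tfrac12+L\lambda-\tfrac1\pi\operatorname{Arg}\big(1-p\,e(\lambda)\big).\tag{4}$$
The last equality in (3) holds because $\bar p-e(\lambda)=-e(\lambda)\,\overline{(1-p\,e(\lambda))}$.

The number $1-p\,e(\lambda)$ lies in the right half-plane, so its principal argument is smooth and bounded. Differentiation gives
$$h'(\lambda)=L+2\operatorname{Re}\frac{p\,e(\lambda)}{1-p\,e(\lambda)}
=\ell+\frac{1-w^2}{|1-p\,e(\lambda)|^2}=\|u_\lambda\|^2.\tag{5}$$
In particular, $h$ is an increasing diffeomorphism of $\mathbb R$.

By (3), $u_\lambda$ satisfies the *second* condition in (1) exactly when $e(h(\lambda))=1$. After clearing the denominator, this is (2). So the eigenvalues are the numbers $\lambda_n=h^{-1}(n)$, $n\in\mathbb Z$, and they are simple.

More generally, fix $t\in\mathbb R$ and multiply the second row of $B$ by $e(-t)$. The new matrix is unitary, and by (3) the functions $u_\lambda$ with $h(\lambda)\in t+\mathbb Z$ are eigenfunctions of the corresponding operator. Hence they are mutually orthogonal.

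**Step 2: Plancherel.** Let $f$ be a step function on $\Omega$, and put $F(\lambda)=\langle f,u_\lambda\rangle$. Expand
$$\frac q{1-p\,e(\lambda)}=\sum_{k\ge0}q\,p^k e(k\lambda).$$
This shows that $F(\lambda)=\int_{\mathbb R}g(x)e(-\lambda x)\,dx$, where $g\in L^1\cap L^2$ is given by
$$g(x)=\begin{cases}0,&x<-\ell,\\ f(x+\beta),&-\ell\le x<0,\\ \bar q\,\bar p^{\,k}f(x-k),&k\le x<k+1,\quad k=0,1,2,\dots\end{cases}$$
Since $\sum_{k\ge0}|q|^2|p|^{2k}=1$, we have $\|g\|=\|f\|$. Plancherel's theorem gives
$$\int_{\mathbb R}|F(\lambda)|^2\,d\lambda=\|f\|^2.\tag{6}$$

**Step 3: averaging Bessel's inequality.** By (5) and the orthogonality in Step 1, Bessel's inequality gives, for every $t$,
$$S(t):=\sum_{n\in\mathbb Z}\frac{|F|^2}{h'}\big(h^{-1}(t+n)\big)\le\|f\|^2.\tag{7}$$
The substitution $t+n=h(\lambda)$ and (6) give
$$\int_0^1S(t)\,dt=\int_{\mathbb R}|F(\lambda)|^2\,d\lambda=\|f\|^2 .$$
So equality holds in (7) for almost every $t\in[0,1]$.

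The function $S$ is continuous. Indeed, $F(\lambda)=O(1/|\lambda|)$ because $f$ is a step function, while $h'\ge\ell$ and $h(\lambda)-L\lambda$ is bounded. The $n$-th term of (7) is therefore $O(n^{-2})$, uniformly for $t\in[0,1]$.

It follows that $S(0)=\|f\|^2$. Thus every step function lies in the closed span of the $u_{\lambda_n}$, and these functions form an orthogonal basis.

**Conclusion.** For every $w\in[0,1]$ we now have an orthonormal basis $(v_j)$ of eigenfunctions. Their eigenvalues $\mu_j$ are the real solutions of (2), and they have no finite accumulation point. Let $M$ be the diagonal operator $v_j\mapsto\mu_jv_j$, with domain $\{f:\sum\mu_j^2|\langle f,v_j\rangle|^2<\infty\}$.

Symmetry gives $\langle P_Bf,v_j\rangle=\mu_j\langle f,v_j\rangle$, so $P_B\subset M$. Conversely, let $f$ be in the domain of $M$. The partial sums of its expansion converge in $L^2$ together with their derivatives. They therefore converge uniformly, and $f$ is absolutely continuous on each interval, has $f'\in L^2$, and satisfies (1).

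Hence $P_B=M$. This real diagonal operator is selfadjoint and has the stated spectrum and multiplicities. ∎

**Remark.** For $w<1$, finer information can be read off from (4). Each $\lambda_n$ depends continuously on the parameters. If $\ell=m/d$ with positive integers $m,d$, then $\lambda_{n+m+d}=\lambda_n+d$. Since $|\operatorname{Arg}(1-p\,e(\lambda))|\le\arcsin w$, we also have
$$\Big|\lambda_n-\frac{n-\theta-\frac12}{L}\Big|\le\frac{\arcsin w}{\pi L},\qquad
\lambda_{n+1}-\lambda_n\ge\frac{2\arccos w}{\pi L}.$$
The second bound is a separation estimate of the kind requested in [JPT, §6, Question 4]. It is attained by the operators in Theorem 3(ii). See [PPTW] for a further study of the dependence on parameters.

## 4. Proof of Theorem 2

Translates of spectra are spectra, so let $\Lambda$ be a spectrum containing $0$. We use one observation.

> **(∗)** If $\Lambda\subset T^{-1}\mathbb Z$ with $T>0$, then $\Omega\cap(\Omega+nT)$ has measure zero for every integer $n\ne0$.

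Indeed, the identity $f(x)=f(x-nT)$ holds on that intersection for each basis function. It therefore holds almost everywhere there for each $f\in L^2(\Omega)$. Now take $f(x)=x$.

**Unequal lengths: $\ell\ne1$.** If $\xi\in\Lambda-\Lambda$, orthogonality gives
$$0=\pi\xi\int_\Omega e_\xi=e\big(\tfrac\xi2\big)\sin(\pi\xi)+e\big(\tfrac{(\alpha+\beta)\xi}2\big)\sin(\pi\ell\xi).$$
The two terms have the same modulus, so
$$0=\sin^2(\pi\xi)-\sin^2(\pi\ell\xi)=\sin\big(\pi(1+\ell)\xi\big)\,\sin\big(\pi(1-\ell)\xi\big).$$
In other words,
$$\Lambda\subset\Lambda-\Lambda\subset G_+\cup G_-,\qquad\text{where } G_\pm=|1\pm\ell|^{-1}\mathbb Z.\tag{8}$$

The set $\Lambda$ lies in one of these two groups. Otherwise it would contain some $\lambda\in G_+\setminus G_-$ and some $\mu\in G_-\setminus G_+$, and $\lambda-\mu$ would lie in neither.

The longer interval overlaps its own translate by $|1-\ell|$, so (∗) excludes $\Lambda\subset G_-$. Hence $\Lambda\subset G_+=L^{-1}\mathbb Z$. By (∗) again, $I_1$ and $I_2$ project to non-overlapping arcs of the circle $\mathbb R/L\mathbb Z$. Their lengths add up to $L$, so the second arc ends where the first begins. That is, $\beta\in L\mathbb Z$.

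Now suppose $\beta\in L\mathbb Z$, with $\ell$ arbitrary. Moving $I_2$ by $-\beta$ turns $\Omega$ into the interval $[-\ell,1]$ and leaves the functions $e_{n/L}$ unchanged. So $L^{-1}\mathbb Z$ is a spectrum, which proves that (i) is sufficient. It also shows that $\Lambda=L^{-1}\mathbb Z$ above, since a proper subfamily of an orthogonal basis is not complete.

**Equal lengths: $\ell=1$.** Now $\int_\Omega e_\xi=(1+e(\alpha\xi))\int_0^1e_\xi$. So for $\lambda,\lambda'\in\Lambda$,
$$\lambda-\lambda'\notin\mathbb Z\quad\Longrightarrow\quad e(\alpha\lambda)=-e(\alpha\lambda').\tag{9}$$
The integer translates of $I_1$ cover $I_2$, so by (∗) there is some $\mu\in\Lambda\setminus\mathbb Z$.

Taking $\lambda'=0$ in (9) gives $e(\alpha\lambda)=-1$ on $\Lambda\setminus\mathbb Z$. Taking $\lambda'=\mu$ then gives $\Lambda\setminus\mathbb Z\subset\mu+\mathbb Z$, and $e(\alpha\lambda)=1$ on $\Lambda\cap\mathbb Z$.

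Identify $L^2(\Omega)$ with $L^2[0,1]\oplus L^2[0,1]$ by translating $I_2$, so that $e_\lambda$ becomes $(e_\lambda,e(\alpha\lambda)e_\lambda)$. Our basis is then a subfamily of the orthogonal basis
$$(e_n,\ e_n),\qquad(e_{\mu+n},\ -e_{\mu+n})\qquad(n\in\mathbb Z).\tag{10}$$
It must be the whole family, so $\Lambda=\{0,\mu\}+\mathbb Z$. In particular $1\in\Lambda$, whence $e(\alpha)=1$ and $\alpha\in\mathbb Z$.

Conversely, if $\alpha\in\mathbb Z$ and $e(\alpha\mu)=-1$, the exponentials with frequencies in $\{0,\mu\}+\mathbb Z$ are exactly the basis (10).

To reach the stated form, let $2\tau=\operatorname{dist}(\mu,\mathbb Z)$. Then $\Lambda$ is a translate of $\{\pm\tau\}+\mathbb Z$, and $e(\alpha\mu)=-1$ says that $4\alpha\tau$ is an odd integer. If $\tau<\frac14$, this is (ii). If $\tau=\frac14$, then $\beta=\alpha+1$ is even and $\Lambda=\frac12\mathbb Z$, which is (i).

Finally, $\Omega$ tiles with $L\mathbb Z$ in case (i), and with $\{0,1,\dots,\alpha-1\}+2\alpha\mathbb Z$ in case (ii). ∎

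## 5. Proof of Theorem 3

The function $e_\lambda$ satisfies (1) exactly when
$$B\begin{pmatrix}e(\lambda)\\ e(\beta\lambda)\end{pmatrix}=\begin{pmatrix}1\\ e(\alpha\lambda)\end{pmatrix}.\tag{11}$$
If $P_B$ is spectral, then by Theorem 1 its eigenvalues form a spectrum for $\Omega$, and (11) holds on this spectrum.

Conversely, suppose that (11) holds on a spectrum $\Lambda$. An eigenfunction with eigenvalue $\nu$ is orthogonal to every $e_\lambda$ with $\lambda\in\Lambda\setminus\{\nu\}$. So $\nu\in\Lambda$, and the eigenfunction is a multiple of $e_\nu$. Thus $P_B$ is spectral, with spectrum $\Lambda$.

It remains to solve (11) for each spectrum in Theorem 2. Note that a unitary $2\times2$ matrix is determined by its first column and its determinant.

**Case (i).** Both $\beta$ and $\alpha-1=\beta-L$ lie in $L\mathbb Z$. So $e(\beta\lambda)$ and $e((\alpha-1)\lambda)$ are constant on $\Lambda=c+L^{-1}\mathbb Z$, while $e(\lambda)$ is not. The unique solution of (11) is therefore
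$$B=\begin{pmatrix}0&e(-\beta c)\\ e((\alpha-1)c)&0\end{pmatrix}.$$
This means $w=0$, $\psi\equiv(\alpha-1)c$ and $\theta\equiv\frac12-Lc$. Eliminating $c$ gives (i).

**Case (ii).** For $\lambda\in c\pm\tau+\mathbb Z$ we have $e(\alpha\lambda)=\pm\zeta$, where $\zeta=i(-1)^ke(\alpha c)$. Since $\beta=\alpha+1$, condition (11) becomes
$$B\begin{pmatrix}1\\ \pm\zeta\end{pmatrix}=e(-c\mp\tau)\begin{pmatrix}1\\ \pm\zeta\end{pmatrix}.$$
The two vectors are orthogonal, so this defines a unique matrix, which is unitary with determinant $e(-2c)$. Averaging the two equations gives its first column:
$$p=e(-c)\cos2\pi\tau,\qquad r=(-1)^ke((\alpha-1)c)\sin2\pi\tau .$$
This means $w=\cos2\pi\tau$, $\phi\equiv-c$, $\theta\equiv-2c$ and $\psi\equiv k/2+(\alpha-1)c$. Eliminating $c$ gives (ii). ∎

The proof also shows that every spectrum for $\Omega$ comes from exactly one spectral $P_B$. This recovers [JPT, Lemma 5.1].

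**The correction.** Theorem 5.8 in the arXiv version of [JPT] requires only $\psi+(\alpha-1)\phi\in\frac12\mathbb Z$, with no link to the parity of $k$. That condition is necessary but not sufficient. Take
$$\Omega=[0,1]\cup[2,3],\qquad w=\tfrac1{\sqrt2},\qquad \phi=-\tfrac18,\qquad \theta=-\tfrac14,\qquad \psi=\tfrac58 .$$
All the conditions printed there hold. But $p=(1-i)/2$, $q=-(1+i)/2$ and $h(0)=0$. So $u_0=-\chi_{I_1}+\chi_{I_2}$ is an eigenfunction, and $P_B$ is not spectral.
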